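\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Ybar}{\overline{\bY}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\YW}{\overline{\bY}_{[W-\overline{W}]}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\that}{\widehat{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

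\title{Gaussian approximation and resampling-based confidence regions in an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem, and the validity of resampling, for the mean of $n$ i.i.d.\ vectors of $\R^K$ measured in an \emph{arbitrary} norm, as soon as $\log K=o(n)$. The covariance is unrestricted and no symmetry is needed. We only ask that the one-dimensional marginals be sub-Gaussian relative to their variance, up to a common random scale with four moments. The expected norm of the error then equals its Gaussian counterpart up to a factor $1+O(\sqrt{\log K/n})$, and this rate is optimal. At the cost of a factor $\log n$, the same bound holds for a coupling. For norms of finite cotype, such as the $p$-norms and the Schatten norms with $p<\infty$, the term $\log K$ disappears. We deduce that Efron's bootstrap and other exchangeable schemes recover the ideal confidence radius up to a factor $1+o(1)$. No procedure can do so for the supremum norm when $K\geq 100^n$. Consequently, the ideal radius can be learned regardless of the dimension if and only if the ambient space has finite cotype.
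\end{abstract}

\section{Introduction}

Let $\bY=(\bY^1,\dots,\bY^n)$ consist of $n\geq2$ independent copies of a random vector of $\R^K$, whose mean $\mu$ and covariance matrix $\Sigma$ are unknown. We think of $K$ as far larger than $n$. Following Arlot, Blanchard and Roquain \cite{ABR07,ABR10}, we study confidence regions
\begin{equation}\label{eq:region}
\big\{x\in\R^K:\ \phi(\Ybar-x)\leq t(\bY)\big\},
\end{equation}
where $\Ybar$ is the empirical mean, $t(\bY)$ is computed from the data, and $\phi$ is any nonnegative, subadditive and positive-homogeneous function.

Such a region is also a multiple test. Given a bounded set $\mathcal U\subset\R^K$ of contrasts, take $\phi(x)=\sup_{u\in\mathcal U}\ps ux_+$, and reject the hypothesis $\ps u\mu\leq0$ when $\ps u\Ybar>t(\bY)$. A false rejection can only occur if \eqref{eq:region} misses $\mu$. Testing the coordinates requires $K$ contrasts. Testing all clusters of pixels in an image, or all rank-one contrasts of a matrix, requires exponentially or infinitely many.

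The smallest deterministic threshold of level $\alpha$ is the \emph{ideal threshold}
\[
t^*_\alpha=\inf\big\{t:\ \P\big(\phi(\Ybar-\mu)>t\big)\leq\alpha\big\}.
\]
To estimate it by resampling, one draws weights $W=(W_1,\dots,W_n)$ independently of $\bY$, with average $\Wbar$, and computes
\[
\YW=\frac1n\sum_{i=1}^n(W_i-\Wbar)\bY^i,\qquad
\that_\alpha=\inf\big\{t:\ \P\big(\phi(\YW)>t\,\big|\,\bY\big)\leq\alpha\big\}.
\]
In \cite{ABR07}, valid thresholds are built from $\YW$ for general $\phi$, $K$ and $\Sigma$. The data must however be Gaussian or symmetric, since the proofs rest on an exact invariance of their law. We determine what remains true without any invariance, under a tail assumption on the one-dimensional marginals. There are three results.
\begin{enumerate}
\item For every $\phi$, the vector $\sqrt n(\Ybar-\mu)$ is Gaussian up to a relative error of order $\sqrt{\ell/n}$, times $\log n$ for a coupling. The index $\ell$ of $\phi$ is at most $\log(eK)$, and is bounded independently of $K$ for norms of finite cotype.
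\item If $\ell=o(n)$, then $\that_\alpha/t^*_\alpha\to1$ in probability, and an inflation of $\that_\alpha$ by any factor $1+\eta$ with $\eta\gg\sqrt{\ell/n}$ gives an asymptotically valid region. The bounds are non-asymptotic.
\item The order $\sqrt{\log K/n}$ cannot be improved, and finite cotype is necessary for \emph{any} procedure to recover $t^*_\alpha$ in all dimensions.
\end{enumerate}

Earlier work gives up either the generality of $\phi$, the generality of the law, or the sharp constant. Under symmetry, Zinovev \cite{Zin26} has recently replaced the quantile threshold of \cite{ABR07} by one that needs no auxiliary bound. Without symmetry, symmetrization inequalities hold for every norm but lose a constant factor \cite{Fro04}; see \cite{MS26} for recent regions based on resampled expectations. Talagrand's comparison theorem \cite{Tal87} also loses a constant factor. Sharp approximations with a logarithmic dependence on $K$ were obtained for the supremum norm by Chernozhukov, Chetverikov and Kato \cite{CCK13}, and rates of order about $n^{-1/2}$ are now known for every covariance \cite{CCKK26,LM26}. These results need only coordinatewise tail bounds and control the Kolmogorov distance, so ours do not contain them. Their complexity parameter, however, is the logarithm of the number of contrasts, which is of order $K$ for a general norm. For general norms, the Gaussian approximations we know of require $n$ to exceed a power of the dimension or of an effective dimension, or else require further structure such as log-concavity.

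Our proof starts from two recent theorems of van Handel \cite{vH25} and of Hua, Song and Tudose \cite{HST26}. Both lose an unspecified constant factor. The main task is to turn that factor into $1+O(\sqrt{\ell/n})$.

We use the following notation.
\begin{itemize}
\item $C$ and $c$ are positive universal constants whose value may change. The Euclidean norm is $|\cdot|$, and $\Phibar$ is the upper tail of $\cN(0,1)$. For symmetric matrices, $\ps AB=\tr(AB)$ and $\preceq$ is the semidefinite order.
\item $Z$ is a standard Gaussian vector, $G\sim\cN(0,\Sigma)$, and $e_1,e_2,\dots$ are independent uniform signs.
\item $\tphi(x)=\max(\phi(x),\phi(-x))$. This is a seminorm, $|\phi(x)-\phi(y)|\leq\tphi(x-y)$, and $\E\tphi(G)\leq2\E\phi(G)$.
\item For a seminorm $\|\cdot\|$ and $q\in[2,\infty)$, the \emph{cotype constant} $c_q$ is the least number $\geq1$ such that
\[
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\leq c_q\Big(\E\Big\|\sum_ie_ix_i\Big\|^2\Big)^{1/2}
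\]
for all finite families $(x_i)$. A Banach space has \emph{finite cotype} if $c_q<\infty$ for some $q$. The \emph{index} of a seminorm on $\R^K$ is
\[
\ell=\min\Big\{\log(eK),\ \inf_{q\geq2}q\log(qc_q)\Big\}\geq1 .
\]
The index of $\phi$ is that of $\tphi$.
\end{itemize}
We make one assumption on the data and one on the weights, with $L,B\geq1$.
\begin{itemize}
\item[(MA)] The marginal assumption: there is a random variable $R\geq0$ with $\E R^4\leq L^4$ such that
\[
\E\big[e^{\ps u{\bY^1-\mu}}\,\big|\,R\big]\leq e^{R^2\ps u{\Sigma u}/2}\qquad\text{for all }u\in\R^K.
\]
\item[(WA)] The weight assumption: $W$ is exchangeable, $\E(W_1-\Wbar)^4\leq B^2$, and
\[
\E\Big|\frac1n\sum_{i=1}^n(W_i-\Wbar)^2-1\Big|\leq\frac B{\sqrt n}.
\]
\end{itemize}
With $R=L$, (MA) is the usual definition of a sub-Gaussian vector. A random $R$ allows some heavy tails, such as multivariate Student laws with more than four degrees of freedom. Assumption (WA) holds with a universal $B$ for Efron's multinomial weights, for Rademacher weights and for random hold-out ($n/2$). It also holds for any i.i.d.\ weights of unit variance, with $B$ depending on their fourth central moment.

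Section~2 contains the Gaussian approximation, and Section~3 applies it to resampling. Lower bounds are in Section~4. All proofs are collected in Section~5.

\section{Gaussian approximation in an arbitrary norm}

Resampling produces weighted sums, so we state the main theorem for summands that need not be identically distributed.

\begin{theorem}\label{th:main}
Let $(\xi_i,b_i)_{1\leq i\leq n}$ be independent square-integrable pairs with values in $\R^K\times[0,\infty)$. Let $\Sigma$ be the covariance matrix of $S=\sum_i\xi_i$, and assume that
\begin{equation}\label{eq:subg}
\E\big[e^{\ps u{\xi_i}}\,\big|\,b_i\big]\leq e^{b_i\ps u{\Sigma u}/2}\qquad\text{for all }u\in\R^K\text{ and all }i.
\end{equation}
Let $\|\cdot\|$ be a seminorm of index at most $\ell$, and put
\[
\eps^2=\ell\,\Big(\sum_{i=1}^n\E b_i\Big)\Big(\sum_{i=1}^n\E b_i^2\Big).
\]
\begin{itemize}
\item[(i)] For every convex function $f$ such that $|f(x)-f(y)|\leq\|x-y\|$,
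\[
|\E f(S)-\E f(G)|\leq C\eps\,\E\|G\|.
\]
\item[(ii)] There is a coupling of $S$ and $G$ such that
\[
\big(\E\|S-G\|^2\big)^{1/2}\leq C\eps\log(2+1/\eps)\,\E\|G\|.
\]
The same coupling serves for all seminorms of index at most $\ell$.
\end{itemize}
\end{theorem}

Taking $\xi_i=(\bY^i-\mu)/\sqrt n$ and $b_i=R_i^2/n$, where $R_i$ is the scale attached to $\bY^i$ by (MA), gives the following.

\begin{corollary}\label{cor:iid}
Assume (MA), and let $\phi$ have index $\ell$. Then
\begin{equation}\label{eq:exp}
\big|\sqrt n\,\E\phi(\Ybar-\mu)-\E\phi(G)\big|\leq CL^3\sqrt{\frac\ell n}\;\E\phi(G),
\end{equation}
and, for a suitable coupling,
\begin{equation}\label{eq:coupl}
\Big(\E\,\tphi\big(\sqrt n(\Ybar-\mu)-G\big)^2\Big)^{1/2}\leq CL^3\sqrt{\frac\ell n}\,(\log n)\;\E\phi(G).
\end{equation}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item For the operator norm of $d\times d$ matrices, \eqref{eq:exp} is informative as soon as $n\gg L^6\log d$. For the $p$-norms and the Schatten $p$-norms with $1\leq p<\infty$, the constant $c_{\max(p,2)}$ is bounded in terms of $p$ only \cite{TJ74}. The relative error is then $C_pL^3/\sqrt n$, for every dimension and every covariance.
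\item For the Euclidean norm and $\Sigma=I$, \eqref{eq:coupl} bounds the quadratic Wasserstein distance by $CL^3\sqrt{K/n}\,\log n$. The general bounds of \cite{Zha18,EMZ20,Bon20,FSWW26} give at best the order $K/\sqrt n$ under (MA), which is trivial when $K\geq n$. The order $\sqrt{K/n}$ was known under a Poincar\'e inequality \cite{CFP19}. We do not know whether the factor $\log n$ is needed.
\end{enumerate}
\end{remark}

The next two subsections present the ingredients of the proof.

\subsection{Gaussian completion}

A sub-Gaussian vector can be completed to an exactly Gaussian one by adding a noise which, conditionally, has a bounded Stein kernel.

\begin{proposition}\label{prop:compl}
There is a universal constant $\kappa\geq1$ with the following property. Let $\xi$ take finitely many values in $\R^N$ and satisfy $\E e^{\ps u\xi}\leq e^{b|u|^2/2}$ for all $u$. Then one can construct, jointly with $\xi$, a random vector $\zeta$ and a random symmetric matrix $H$ such that
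\[
\xi+\zeta\sim\cN(0,\kappa bI),\qquad\E[\zeta|\xi]=0,\qquad\|H\|_\op\leq\kappa b,\qquad\E H=\kappa bI-\cov(\xi),
\]
and, for every $C^2$ function $h$ with bounded Hessian,
\begin{equation}\label{eq:stein}
\E\big[\ps\zeta{\nabla h(\zeta)}\,\big|\,\xi\big]=\E\big[\ps H{\nabla^2h(\zeta)}\,\big|\,\xi\big].
\end{equation}
\end{proposition}

This proposition only assembles results of \cite{vH25,HST26,Caf00,Cha09}. Chen and Sanz-Alonso \cite{CS26} used a similar combination to bound sample moment tensors.

We use it as follows, taking $\Sigma=I$ for simplicity. The matrices $H_i$ attached to the $\xi_i$ are independent and bounded, so their sum is almost deterministic. Hence $\sum_i\zeta_i$ is almost a Gaussian vector \emph{independent of the $\xi_i$}. In other words, $S$ becomes almost Gaussian once an independent Gaussian noise is added to it. The required noise is larger than $S$, so this is not yet useful. But a small noise can absorb a small batch of summands. The result is a slightly larger Gaussian vector, which can absorb a slightly larger batch, and so on. The batches grow geometrically, and for convex test functions the errors are summable. The idea of letting a Gaussian part grow goes back to Lindeberg's method; see \cite{Zha18} for a transport version.

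\subsection{Random matrices acting on a Gaussian vector}

The fluctuations of $\sum_iH_i$ are controlled by the next inequality. It is the only place where the index enters.

\begin{proposition}\label{prop:matrix}
Let $\|\cdot\|$ be a seminorm of index at most $\ell$ on $\R^N$. Let $A=\sum_iA_i$ be a finite sum of independent bounded symmetric random matrices, and put $v=\sum_i\E\|A_i\|_\op^2$. Let $M=A-A'$, where $A'$ is an independent copy of $A$. If $Z$ is independent of $M$, then
\[
\E\|M^2Z\|\leq C\ell v\,\E\|Z\|\qquad\text{and}\qquad\E\|MZ\|^2\leq C\ell v\,(\E\|Z\|)^2.
\]
\end{proposition}

For $\ell=\log(eN)$ this also follows from the noncommutative Khintchine inequality. The cotype bound does not, since $\|M\|_\op$ may really be of order $\sqrt{v\log N}$. It holds because the large eigenvalues of $M$ occupy few and randomly placed directions, to which a norm of finite cotype is insensitive.

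\section{Confidence region using resampling}

Throughout this section we assume (MA) and (WA). We discard the case $\E\phi(G)=0$, in which $\phi(\Ybar-\mu)=0$ almost surely. We write $\ell$ for the index of $\phi$, and
\[
m=\E\phi(G),\qquad\eps_n=BL^3\sqrt{\ell/n}.
\]

\begin{theorem}\label{th:boot}
Fix $\alpha\in(0,1/4]$ and $\eta\in(0,1]$.
\begin{itemize}
\item[(i)] The resampled quantile is close to the ideal threshold:
\[
\P\big(|\that_\alpha-t^*_\alpha|>\eta\,t^*_\alpha\big)\leq\frac{C\eps_n}{\alpha^2\eta^3}.
\]
\item[(ii)] The error probabilities satisfy
\begin{align*}
\P\big(\phi(\Ybar-\mu)>(1+\eta)\that_\alpha\big)&\leq\alpha+C(\eps_n/\eta)^{1/3},\\
\P\big(\phi(\Ybar-\mu)>(1-\eta)\that_\alpha\big)&\geq\alpha-C(\eps_n/\eta)^{1/3}.
\end{align*}
\item[(iii)] Without inflation,
\[
\big|\P\big(\phi(\Ybar-\mu)>\that_\alpha\big)-\alpha\big|\leq C(\eps_n/\eta)^{1/3}+\sup_t\P\big(t\leq\phi(G)\leq t+\eta m\big).
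\]
\end{itemize}
\end{theorem}

Applying (ii) at level $\alpha(1-\delta)$ gives a region of guaranteed level.

\begin{corollary}\label{cor:level}
There is a universal constant $C_0$ such that, for $\alpha\in(0,1/4]$ and $\delta\in(0,1)$ with $C_0\eps_n\leq(\alpha\delta)^3$, the region \eqref{eq:region} with
\[
t(\bY)=\Big(1+\frac{C_0\eps_n}{(\alpha\delta)^3}\Big)\,\that_{\alpha(1-\delta)}
\]
contains $\mu$ with probability at least $1-\alpha$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item With $\log(eK)$ in place of $\ell$, Corollary~\ref{cor:level} controls the family-wise error rate over any bounded family of contrasts. The correction does not depend on the number of hypotheses.
\item For the supremum norm and unit variances, the last term in (iii) is at most $C\eta\log(eK)$, by Gaussian anti-concentration \cite{CCK13,CCK17}. For bounded $B$ and $L$, no inflation is then needed when $\log^3K=o(n)$. Proposition~\ref{prop:rate} shows that inflation is needed in general.
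\item We have not computed the universal constants, and we do not claim that the exponent $1/3$ or the dependence on $\alpha$ is optimal.
\end{enumerate}
\end{remark}

Theorem~\ref{th:boot} follows from part (ii) of the next proposition. Part (i) extends to non-Gaussian data the equality of expectations on which the concentration method of \cite{ABR07} is based. Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
\[
S=\sqrt n\,(\Ybar-\mu),\qquad S^W=\sqrt n\;\YW.
\]

\begin{proposition}\label{prop:smooth}
\begin{itemize}
\item[(i)] $|\E\phi(S^W)-\E\phi(S)|\leq C\eps_nm$.
\item[(ii)] Let $t\in\R$, $\delta\in(0,1]$ and $h(x)=\chi\big((\phi(x)-t)/(\delta m)\big)$. Then
\[
|\E h(S)-\E h(G)|\leq\frac{C\eps_n}\delta\qquad\text{and}\qquad
\E\Big(\E\big[h(S^W)\big|\bY\big]-\E h(G)\Big)^2\leq\frac{C\eps_n}\delta.
\]
\end{itemize}
\end{proposition}

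\section{Optimality}

The order $\sqrt{\log K/n}$ is attained, both in \eqref{eq:exp} and as the necessary inflation of the resampled quantile.

\begin{proposition}\label{prop:rate}
Let the coordinates of $\bY^1$ be independent, equal to $2$ with probability $1/5$ and to $-1/2$ otherwise, so that (MA) holds with $L=5/4$. Take $\phi=\|\cdot\|_\infty$, Rademacher weights and a fixed $\alpha\in(0,1)$. Let $n\to\infty$ with $\sqrt n\leq\log K=o(n)$, and put $x=\sqrt{2\log K/n}$. Then, for large $n$,
\[
\sqrt n\,\E\phi(\Ybar-\mu)\geq(1+x/10)\,\E\phi(G).
\]
Moreover, $\P\big(\phi(\Ybar-\mu)>(1+x/20)\,\that_\alpha\big)\to1$.
\end{proposition}

When $\log K$ is a large multiple of $n$, the obstacle is no longer specific to resampling. Let $\mathcal B_K$ be the set of products of $K$ Bernoulli laws with parameters in $[1/5,3/5]$. By Hoeffding's lemma, these laws satisfy (MA) with $L=5/4$.

\begin{proposition}\label{prop:imposs}
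Let $K\geq100^n$, and let $\phi$ be a norm with $\|x\|_\infty\leq\phi(x)\leq1.1\|x\|_\infty$. Let $t(\bY)$ be any threshold, possibly randomized, such that $\P(\phi(\Ybar-\mu)>t(\bY))\leq\alpha'$ for every law in $\mathcal B_K$. Then there is a law in $\mathcal B_K$ for which, whatever $\alpha\in(0,1)$,
\[
\P\big(t(\bY)>1.2\,t^*_\alpha\big)\geq1-\alpha'-e^{-n}.
\]
\end{proposition}

We can now say exactly for which norms the dimension is irrelevant.

\begin{theorem}\label{th:cotype}
Let $(E,\phi)$ be a nonzero real Banach space. Fix $\alpha\in(0,1/4]$, $L\geq5/4$, and for each $n$ a weight vector satisfying (WA), with $B$ independent of $n$. Let $\mathcal P$ be the set of laws, other than point masses, that are carried by a finite-dimensional subspace of $E$ and satisfy (MA) there. The following are equivalent.
\begin{itemize}
\item[(a)] $E$ has finite cotype.
\item[(b)] For every $\eta>0$, $\ \sup_{\mathcal P}\P\big(|\that_\alpha-t^*_\alpha|>\eta\,t^*_\alpha\big)\to0$ as $n\to\infty$.
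\item[(c)] There exist thresholds $t_n(\bY)$ such that, for every $\eta>0$,
\[
\limsup_{n\to\infty}\,\sup_{\mathcal P}\P\big(\phi(\Ybar-\mu)>t_n(\bY)\big)\leq\alpha
\quad\text{and}\quad
\sup_{\mathcal P}\P\big(t_n(\bY)>(1+\eta)t^*_\alpha\big)\to0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Sub-exponential marginals would not suffice for Corollary~\ref{cor:iid}. Let $\bY^1=Z_1Z_2^\top$, with $Z_1,Z_2$ independent standard Gaussian vectors of $\R^d$, and let $\phi$ be the operator norm. Then $\Sigma=I$ and all marginals are uniformly sub-exponential. However, $\E\phi(G)\leq2\sqrt d$, whereas Jensen's inequality gives $\sqrt n\,\E\phi(\Ybar)\geq\E\phi(\bY^1)/\sqrt n\geq(d-1)/\sqrt n$. Thus $n$ must be at least of order $d=\sqrt K$.
\end{remark}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:compl}]
We use three published results.
\begin{itemize}
\item \cite[Theorem 1.1]{vH25}. There is a universal $c_0\geq1$ with the following property. If $X$ is centered and $\P(|\ps uX|>x)\leq2e^{-x^2/2}$ for all unit $u$ and all $x\geq0$, then $\E f(X)\leq\E f(c_0Z)$ for all convex $f$.
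\item \cite[Section 3]{HST26}. Suppose that $X$ takes finitely many values and that, for some $\rho\in(0,1)$, $\E f(X)\leq\E f(\rho Z)$ for all convex $f$. Then there is a coupling with $\E[Z|X]=X$ in which the law of $Z$ given $X$ has a smooth, positive, log-concave density with respect to $\cN(0,I)$.
\item \cite{Caf00}. Any law with such a density is the image of $\cN(0,I)$ under a $1$-Lipschitz map.
\end{itemize}
Put $\kappa=4c_0^2$. The case $b=0$ is trivial, and otherwise we rescale so that $\kappa b=1$. By Chernoff's bound and the first result, $\E f(\xi)\leq\E f(Z/2)$ for convex $f$. Take the coupling of the second result and set $\zeta=Z-\xi$.

Condition on $\xi$. By the third result we can realize $\zeta$ as $F(U)$, where $U$ is standard Gaussian, $F$ is $1$-Lipschitz and $\E F(U)=0$. Let $U_s=sU+\sqrt{1-s^2}\,U'$, with $U'$ an independent copy of $U$. For Lipschitz functions $f_1,f_2$, the Gaussian covariance identity reads
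\[
\cov\big(f_1(U),f_2(U)\big)=\int_0^1\E\ps{\nabla f_1(U_s)}{\nabla f_2(U)}\,ds.
\]
As in \cite{Cha09}, apply it to $f_1=F_k$ and $f_2=(\partial_kh)\circ F$, and sum over $k$. This gives \eqref{eq:stein}, with $H$ the symmetric part of $\int_0^1DF(U_s)DF(U)^\top ds$. Clearly $\|H\|_\op\leq1$. Taking $h$ quadratic gives $\E H=\cov(\zeta)$, which equals $I-\cov(\xi)$ because $\E[\zeta|\xi]=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
We may normalize so that $\E\|Z\|^2=1$. Then $\E\|Z\|\geq c$, by the equivalence of Gaussian moments. For a bounded random positive semidefinite matrix $Q$, independent of $Z$, let
\[
\omega(Q)=\big(\E\|Q^{1/2}Z\|^2\big)^{1/2}.
\]
Given $Q$ and $Q'$, the vector $(Q+Q')^{1/2}Z$ has the law of $Q^{1/2}Z+Q'^{1/2}Z'$, with $Z'$ an independent copy of $Z$. Hence $\omega$ is subadditive and, by Jensen's inequality, nondecreasing for $\preceq$. Define
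\[
\beta_j=\sup\big\{\omega(P):\ P\text{ a random orthogonal projection},\ \E P\preceq2^{-j}I\big\},\qquad\Theta=\sum_{j\geq0}\beta_j.
\]
For such a $P$ we have $\omega(P)^2\leq\P(P\neq0)\leq\min(1,\E\tr P)\leq\min(1,N2^{-j})$. Therefore
\begin{equation}\label{eq:theta1}
1=\beta_0\leq\Theta\leq C\log(eN).
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:claim}
\|\E Q^k\|_\op\leq k^k\ \text{ for all }k\geq1\quad\Longrightarrow\quad\omega(Q^2)\leq2\Theta\ \text{ and }\ \omega(Q)\leq2\sqrt\Theta.
\end{equation}
For $k\geq0$, let $\Pi_k$ be the spectral projection of $Q$ on $(2k,\infty)$. For $k\geq1$ we have $\Pi_k\preceq(2k)^{-k}Q^k$, so $\E\Pi_k\preceq2^{-k}I$ for all $k\geq0$. Since $x\leq2\sum_{k\geq0}\ind\{x>2k\}$ for $x\geq0$, functional calculus gives $Q^2\preceq(2\sum_k\Pi_k)^2$. Monotonicity and the triangle inequality yield $\omega(Q^2)\leq2\sum_k\omega(\Pi_k)\leq2\Theta$. Finally $Q\preceq\Theta I+Q^2/(4\Theta)$, so $\omega(Q)\leq\sqrt\Theta+\omega(Q^2)/(2\sqrt\Theta)\leq2\sqrt\Theta$.

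\emph{Step 2.} We bound $\Theta$ by means of cotype. Let $d=2^j$, let $P$ be a random projection with $\E P\preceq I/d$, and let $Q=P_1+\dots+P_d$ be a sum of independent copies of $P$. We first show that
\begin{equation}\label{eq:words}
\|\E[P_{i_1}\cdots P_{i_k}]\|_\op\leq d^{-\#\{i_1,\dots,i_k\}}.
\end{equation}
Consider the Hilbert space of square-integrable $\R^N$-valued functions of $(P_1,\dots,P_d)$. Let $\mathsf P_i$ be multiplication by $P_i$, and let $\mathsf E_i$ be integration over $P_i$. Both are orthogonal projections, and $\mathsf E_i$ commutes with $\mathsf P_{i'}$ and $\mathsf E_{i'}$ for $i'\neq i$. Moreover,
\[
\|\mathsf E_i\mathsf P_i\|^2=\|\mathsf P_i\mathsf E_i\|^2=\|\mathsf E_i\mathsf P_i\mathsf E_i\|\leq1/d.
\]
Let $u,u'$ be constant unit vectors; they are fixed by every $\mathsf E_i$. In the scalar product $\ps u{\mathsf P_{i_1}\cdots\mathsf P_{i_k}u'}$ we may therefore insert $\mathsf E_i$ just before the first occurrence of $\mathsf P_i$, and just after the last one. Each distinct index then contributes a factor $1/d$, which proves \eqref{eq:words}.

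Expand $Q^k$ and group the words according to the partition of $\{1,\dots,k\}$ that they induce. By \eqref{eq:words}, each partition contributes at most $1$. There are at most $k^k$ partitions, so $\|\E Q^k\|_\op\leq k^k$, and \eqref{eq:claim} applies to $Q$.

Now let $Z_1,\dots,Z_d$ be independent copies of $Z$. The vectors $P_iZ_i$ are independent and symmetric, and their sum has the law of $Q^{1/2}Z$. The power mean inequality and the definition of $c_q$ give
\[
d^{2/q}\,\omega(P)^2\leq\E\Big(\sum_{i=1}^d\|P_iZ_i\|^q\Big)^{2/q}\leq c_q^2\,\omega(Q)^2\leq4c_q^2\,\Theta.
\]
Thus $\beta_j\leq2c_q2^{-j/q}\sqrt\Theta$. Use this for $j\geq j_0=\lceil q\log_2(qc_q)\rceil$, and use $\beta_j\leq1$ for $j<j_0$. As $1-2^{-1/q}\geq1/(2q)$, we obtain $\Theta\leq j_0+4\sqrt\Theta$. Since $\Theta$ is finite, $\Theta\leq2j_0+16$. Together with \eqref{eq:theta1}, this shows that $\Theta\leq C\ell$.

\emph{Step 3.} Let $D_i=A_i-A_i'$. Then $M$ has the law of $\widetilde M=\sum_ie_iD_i$. Condition on the $D_i$ and put $\sigma^2=\sum_i\|D_i\|_\op^2$. Products of signs have nonnegative expectation, so
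\[
\big\|\E_e\widetilde M^{2k}\big\|_\op\leq\E_e\Big(\sum_ie_i\|D_i\|_\op\Big)^{2k}\leq(2k-1)!!\,\sigma^{2k}\leq k^k\sigma^{2k}.
\]
Applying \eqref{eq:claim} to $Q=\widetilde M^2/\sigma^2$ gives $\E_{e,Z}\|\widetilde M^2Z\|\leq2\Theta\sigma^2$ and $\E_{e,Z}\|\widetilde MZ\|^2\leq4\Theta\sigma^2$. We conclude with $\E\sigma^2\leq4v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: reductions.} By \eqref{eq:subg}, $\E[\xi_i|b_i]=0$ and $\cov(\xi_i)\preceq(\E b_i)\Sigma$. All the vectors involved lie in the range of $\Sigma$, which we may suppose nonzero. Restricting to this range and changing coordinates does not increase the index. We therefore assume that $\Sigma=I$ in $\R^N$. Then $\sum_i\E b_i\geq1$. We write $m=\E\|Z\|$ in this proof.

We may also assume that each pair $(\xi_i,b_i)$ takes finitely many values. Indeed, let $(\mathcal H_{i,k})_k$ be finite $\sigma$-fields increasing to $\sigma(\xi_i)$, and put
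\[
b_i^{(k)}=k^{-1}\lceil kb_i\rceil\ind\{b_i\leq k\},\qquad
\xi_i^{(k)}=\E\big[\xi_i\ind\{b_i\leq k\}\,\big|\,b_i^{(k)},\mathcal H_{i,k}\big].
\]
These pairs converge to $(\xi_i,b_i)$ in $L^2$. By Jensen's inequality, they satisfy the bound \eqref{eq:subg} with $I$ in place of $\Sigma$. The covariance $\Sigma_k$ of $\sum_i\xi_i^{(k)}$ tends to $I$, so for large $k$ the pairs $(\Sigma_k^{-1/2}\xi_i^{(k)},\|\Sigma_k^{-1}\|_\op b_i^{(k)})$ satisfy the hypotheses of the theorem. Conclusion (i) passes to the limit. So does (ii), by tightness of the couplings and Fatou's lemma.

Apply Proposition~\ref{prop:compl} to $\xi_i$ given $b_i$. We obtain independent quadruples $(b_i,\xi_i,\zeta_i,H_i)$. Put
\[
\Lambda=\kappa\sum_i\E b_i\geq1,\qquad\theta=\frac1{8\Lambda}.
\]
Then
\begin{equation}\label{eq:sums}
\sum_i\E H_i=(\Lambda-1)I,\qquad\ell\sum_i\E b_i^2=8\kappa\,\theta\eps^2.
\end{equation}
By Jensen's inequality, $\E\|S\|^2\leq\E\|\sum_i(\xi_i+\zeta_i)\|^2=\Lambda\E\|Z\|^2\leq C\Lambda m^2$. This proves the theorem, with an arbitrary coupling, when $\eps^2\geq1/\theta$. From now on $\eps^2<1/\theta$.

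\emph{Step 2: the batches.} Let $J$ be the least positive integer such that
\[
s_0:=\big((1+\theta)^J-1\big)^{-1}\leq\eps^2.
\]
Then $J\geq2$, so that $(1+\theta)^J-1\leq3((1+\theta)^{J-1}-1)$. Hence
\begin{equation}\label{eq:s0}
\eps^2/3\leq s_0\leq\eps^2,\qquad\theta J\leq2\log(1+3/\eps^2).
\end{equation}
For $1\leq j\leq J$, let $s_j=s_0(1+\theta)^j$ and $p_j=s_j-s_{j-1}=\theta s_{j-1}$. The $p_j$ sum to $1$. Since $s_j\leq2s_{j-1}$, comparison with integrals over $[s_0,s_0+1]$ gives
\begin{equation}\label{eq:riemann}
\sum_jp_js_{j-1}^{-3/4}\leq C,\qquad\sum_jp_js_{j-1}^{-3/2}\leq C/\eps.
\end{equation}
Draw i.i.d.\ labels $\nu_1,\dots,\nu_n$, independent of everything else, with $\P(\nu_i=j)=p_j$.

\emph{Step 3: the interpolation.} We define a path $(T_t)_{0\leq t\leq2J}$ from $T_0=S$ to $T_{2J}=0$, together with symmetric matrices $A_t$ for non-integer $t$. The interval $[2j-2,2j]$ is called stage $j$. During its first half batch $j$ is completed, and during its second half it is removed. For $u\in[0,1]$,
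\begin{align*}
T_{2j-2+u}&=\sum_{\nu_i>j}\xi_i+\sum_{\nu_i=j}(\xi_i+\sqrt u\,\zeta_i),&A_{2j-2+u}&=\sum_{\nu_i=j}H_i,\\
T_{2j-1+u}&=\sum_{\nu_i>j}\xi_i+\sqrt{1-u}\sum_{\nu_i=j}(\xi_i+\zeta_i),&A_{2j-1+u}&=-\sum_{\nu_i=j}\kappa b_iI.
\end{align*}
Let $h$ be smooth, with bounded first and second derivatives. For non-integer $t$,
\[
\frac d{dt}\E h(T_t)=\frac12\E\ps{A_t}{\nabla^2h(T_t)}.
\]
To see this, differentiate, and in the term of index $i$ condition on the labels and on the other quadruples. In the first half of a stage, apply \eqref{eq:stein} given $(b_i,\xi_i)$. In the second half, use Gaussian integration by parts for $\xi_i+\zeta_i$ given $b_i$.

By \eqref{eq:sums}, $\E A_t=a_tI$, where $a_t=p_j(\Lambda-1)$ in the first half of stage $j$ and $a_t=-p_j\Lambda$ in the second. We cancel this mean by an independent Gaussian noise of varying size. Let $\lambda(t)$ be equal on stage $j$ to a constant $\lambda_j$, to be chosen with $|\lambda_j|\leq p_j/4$. Define
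\[
r_t=s_0+\int_0^t(\lambda(u)-a_u)\,du,\qquad F_t=T_t+\sqrt{r_t}\,Z,
\]
with $Z$ independent of everything else. Over the whole of stage $j$, $r_t$ increases by $p_j+2\lambda_j\geq p_j/2$. Thus $r_{2j-2}\geq s_{j-1}/2$. Within stage $j$, $r_t$ falls below $r_{2j-2}$ by at most $p_j\Lambda=s_{j-1}/8$. So $F_t$ is well defined, and
\begin{equation}\label{eq:reservoir}
r_t\geq s_{j-1}/4\quad\text{on stage }j.
\end{equation}
The endpoints are
\begin{equation}\label{eq:ends}
F_0=S+\sqrt{s_0}\,Z,\qquad F_{2J}=\Big(1+s_0+2\sum_j\lambda_j\Big)^{1/2}Z.
\end{equation}
Let $A_t'$ be a copy of $A_t$ independent of all the variables above, and let $M_t=A_t-A_t'$. The noise adds $\frac12(\lambda(t)-a_t)\E\Delta h(F_t)$ to the derivative, and $\E A'_t=a_tI$. Therefore
\begin{equation}\label{eq:deriv}
\frac d{dt}\E h(F_t)=\frac12\E\ps{M_t+\lambda(t)I}{\nabla^2h(F_t)}.
\end{equation}
Since $Z$ is independent of $(M_t,T_t)$, integration by parts in $Z$ gives
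\begin{equation}\label{eq:ibp}
\E\ps D{\nabla^2h(F_t)}=r_t^{-1/2}\,\E\ps{DZ}{\nabla h(F_t)}\qquad\text{for }D=M_t\text{ and }D=M_t^2.
\end{equation}
On stage $j$, $A_t$ is a sum of $n$ independent matrices of norms at most $\kappa b_i\ind\{\nu_i=j\}$. Proposition~\ref{prop:matrix} and \eqref{eq:sums} then give
\begin{equation}\label{eq:Mt}
\E\|M_t^2Z\|\leq C\theta\eps^2p_j\,m,\qquad\E\|M_tZ\|^2\leq C\theta\eps^2p_j\,m^2.
\end{equation}

\emph{Step 4: proof of (i).} Convolution with a Gaussian density of small variance preserves the assumptions on $f$ and approximates $f$ uniformly. We may thus take $h=f$ above. Then $\nabla^2f\succeq0$ and $|\ps x{\nabla f(y)}|\leq\|x\|$ for all $x,y$. Fix a sign $\varsigma\in\{-1,1\}$ and choose
\[
\lambda_j=\varsigma\rho_j,\qquad\rho_j=p_j\min\big(1/4,\ \eps s_{j-1}^{-3/4}\big).
\]
We have $\varsigma M_t+\rho_jI\succeq-M_t^2/(4\rho_j)$. By convexity of $f$ and by \eqref{eq:reservoir} and \eqref{eq:deriv}--\eqref{eq:Mt}, on stage $j$,
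\[
\varsigma\frac d{dt}\E f(F_t)\geq-\frac{\E\ps{M_t^2}{\nabla^2f(F_t)}}{8\rho_j}
\geq-\frac{C\theta\eps^2p_j\,m}{\rho_j\sqrt{s_{j-1}}}
\geq-Cm\,p_j\big(\eps^2s_{j-1}^{-3/2}+\eps s_{j-1}^{-3/4}\big).
\]
The last inequality uses $\theta=p_j/s_{j-1}$. Integrating and using \eqref{eq:riemann}, we get
\[
\varsigma\big(\E f(F_{2J})-\E f(F_0)\big)\geq-C\eps m.
\]
By \eqref{eq:ends}, \eqref{eq:s0} and \eqref{eq:riemann},
\[
|\E f(F_0)-\E f(S)|\leq\eps m,\qquad
|\E f(F_{2J})-\E f(Z)|\leq\Big(\sqrt{s_0}+2\sum_j\rho_j\Big)m\leq C\eps m.
\]
Hence $\varsigma(\E f(Z)-\E f(S))\geq-C\eps m$ for both signs, which is (i).

\emph{Step 5: proof of (ii).} Choose $\lambda_j=0$, and put
\[
V_t(x)=\frac1{2\sqrt{r_t}}\,\E[M_tZ\,|\,F_t=x].
\]
By \eqref{eq:deriv} and \eqref{eq:ibp}, $\frac d{dt}\E h(F_t)=\E\ps{V_t(F_t)}{\nabla h(F_t)}$. So the laws of the $F_t$ form a weakly continuous solution of the continuity equation with velocity $V_t$, and $\int_0^{2J}\E|V_t(F_t)|^2dt<\infty$. Under these conditions, the superposition principle \cite[Theorem 8.2.1]{AGS08} provides a random absolutely continuous path $(\gamma_t)$ such that $\gamma_t$ has the law of $F_t$ for every $t$, and $\dot\gamma_t=V_t(\gamma_t)$ for almost every $t$. By Jensen's inequality, \eqref{eq:reservoir} and \eqref{eq:Mt},
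\[
\E\|V_t(F_t)\|^2\leq C\theta\eps^2m^2\,p_j/s_{j-1}=C\theta^2\eps^2m^2.
\]
Minkowski's inequality and \eqref{eq:s0} now give
\[
\big(\E\|\gamma_{2J}-\gamma_0\|^2\big)^{1/2}\leq CJ\theta\eps m\leq C\eps\log(2+1/\eps)\,m.
\]
Glue this coupling to the pair $(S,F_0)$, and put $G=\gamma_{2J}/\sqrt{1+s_0}$. By \eqref{eq:ends}, $G$ is standard Gaussian, and the two endpoints add at most $C\sqrt{s_0}\,m\leq C\eps m$ to the error. The construction depends on the seminorm only through $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Put $X_i=\bY^i-\mu$ and $w_i=(W_i-\Wbar)/\sqrt n$. Since $\sum_iw_i=0$, we have $S^W=\sum_iw_iX_i$. By (WA),
\begin{equation}\label{eq:w}
\E\Big(\sum_iw_i^4\Big)^{1/2}\leq\frac B{\sqrt n},\qquad\E\big||w|^2-1\big|\leq\frac B{\sqrt n}.
\end{equation}

(i) Given $W$ with $w\neq0$, apply Theorem~\ref{th:main}(i) to $\xi_i=w_iX_i/|w|$ and $b_i=R_i^2w_i^2/|w|^2$. By homogeneity,
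\[
\big|\E[\phi(S^W)|W]-|w|\,m\big|\leq CL^3\sqrt\ell\,m\,\frac{(\sum_iw_i^4)^{1/2}}{|w|}.
\]
The last fraction is at most $2(\sum_iw_i^4)^{1/2}$ if $|w|\geq1/2$, and at most $|w|\leq||w|^2-1|$ otherwise. Also $||w|-1|\leq||w|^2-1|$. Thus \eqref{eq:w} gives $|\E\phi(S^W)-m|\leq C\eps_nm$, and we conclude by \eqref{eq:exp}.

(ii) Let $\psi(y)=C_1\log(1+e^y)$, with $C_1$ so large that $\psi''\geq|\chi''|+(\chi')^2$. Then the three functions
\[
\psi(y)+\psi(y'),\qquad\chi(y)+\psi(y)+\psi(y'),\qquad\chi(y)\chi(y')+\psi(y)+\psi(y')
\]
have positive semidefinite Hessians. They are also $C$-Lipschitz and nondecreasing in each variable. Since $\phi$ is convex, each of $h(x)$ and $h(x)h(x')$ is therefore a difference of two convex functions of $(x,x')$, which are $C/(\delta m)$-Lipschitz for the seminorm
\[
\|(x,x')\|=\tphi(x)+\tphi(x').
\]
The cotype constants of this seminorm are at most twice those of $\tphi$, so its index is at most $2\ell$. Setting $x'=0$ and applying Theorem~\ref{th:main}(i) to $S$ proves the first inequality.

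For the second we use two independent resamples, as in \cite{Hoe52}. Let $W'$ be an independent copy of $W$, let $\Gamma$ be the Gram matrix of $(w,w')$, and let $\Delta=\|\Gamma-I_2\|_\op$. By exchangeability, $\E[ww^\top]$ is $\E|w|^2/(n-1)$ times the projection on the hyperplane $\{x:\sum_ix_i=0\}$. Hence
\[
\E\ps w{w'}^2=\frac{(\E|w|^2)^2}{n-1}\leq\frac{B^2}{n-1},
\]
and with \eqref{eq:w} we obtain $\E\Delta\leq CB/\sqrt n$.

Condition on $(W,W')$, and suppose that $\Delta\leq1/2$. The vector $(S^W,S^{W'})$ is the sum of the independent vectors $\xi_i=(w_iX_i,w_i'X_i)$. Its covariance is $\Gamma\otimes\Sigma\succeq\frac12I_2\otimes\Sigma$. By (MA) and the Cauchy--Schwarz inequality, \eqref{eq:subg} holds with $b_i=2R_i^2(w_i^2+w_i'^2)$, and
\[
\sum_i\E b_i\leq6L^2,\qquad\sum_i\E b_i^2\leq8L^4\sum_i(w_i^4+w_i'^4).
\]
Let $G'$ be an independent copy of $G$. The Gaussian vector $(\Gamma^{1/2}\otimes I)(G,G')$ has covariance $\Gamma\otimes\Sigma$, and its expected distance to $(G,G')$ is at most $C\Delta m$. For $g(x,x')=h(x)$ and for $g(x,x')=h(x)h(x')$, Theorem~\ref{th:main}(i) therefore gives
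\[
\big|\E[g(S^W,S^{W'})|W,W']-\E g(G,G')\big|\leq\frac C\delta\Big[L^3\Big(\ell\sum_i(w_i^4+w_i'^4)\Big)^{1/2}+\Delta\Big].
\]
This also holds when $\Delta>1/2$, since $0\leq g\leq1$. The right-hand side has expectation at most $C\eps_n/\delta$. Writing $\widehat h=\E[h(S^W)|\bY]$ and $\bar h=\E h(G)$, we have shown that $|\E\widehat h-\bar h|$ and $|\E\widehat h^2-\bar h^2|$ are at most $C\eps_n/\delta$. Finally,
\[
\E(\widehat h-\bar h)^2=(\E\widehat h^2-\bar h^2)-2\bar h(\E\widehat h-\bar h)\leq C\eps_n/\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:boot}]
Write $\widehat z=\sqrt n\,\that_\alpha$. The function $h$ of Proposition~\ref{prop:smooth} lies between $\ind\{\phi\geq t+\delta m\}$ and $\ind\{\phi>t\}$. Hence, for all $t$ and all $\delta\in(0,1]$,
\begin{equation}\label{eq:levy}
\P(\phi(G)\geq t+\delta m)-\frac{C\eps_n}\delta\leq\P(\phi(S)>t)\leq\P(\phi(G)>t-\delta m)+\frac{C\eps_n}\delta.
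\end{equation}
For $\rho>0$, Chebyshev's inequality gives in the same way
\begin{align}
\P(\phi(G)>t)\leq\alpha-\rho\quad&\Longrightarrow\quad\P(\widehat z>t+\delta m)\leq C\eps_n/(\delta\rho^2),\label{eq:up}\\
\P(\phi(G)\geq t)\geq\alpha+\rho\quad&\Longrightarrow\quad\P(\widehat z\leq t-\delta m)\leq C\eps_n/(\delta\rho^2).\label{eq:down}
\end{align}
For $\gamma\in(0,1)$, let $z_\gamma=\inf\{t:\P(\phi(G)>t)\leq\gamma\}$, so that $\P(\phi(G)>z_\gamma)\leq\gamma\leq\P(\phi(G)\geq z_\gamma)$. Let $\sigma$ be the Euclidean Lipschitz constant of $x\mapsto\phi(\Sigma^{1/2}x)$. This function dominates a linear form of norm $\sigma$, so $z_\gamma\geq\sigma\Phibar^{-1}(\gamma)$. The variance of $\phi(G)$ is at most $\sigma^2$, so $m\leq z_{1/2}+\sigma$. It follows that
\begin{equation}\label{eq:gauss}
m\leq4z_\gamma\ \text{ for }\gamma\leq1/3,\qquad\sigma\leq\tfrac32z_\alpha.
\end{equation}

(i) Let $u=\Phibar^{-1}(\alpha)>2/3$. By \eqref{eq:gauss}, $\sigma\eta/12\leq\eta z_\alpha/8$. The Gaussian isoperimetric inequality, and the fact that the Gaussian hazard rate is bounded below on $[0,\infty)$, give
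\begin{align*}
\P\big(\phi(G)>(1+\eta/8)z_\alpha\big)&\leq\Phibar(u+\eta/12)\leq\alpha-c\alpha\eta,\\
\P\big(\phi(G)\geq(1-\eta/8)z_\alpha\big)&\geq\Phibar(u-\eta/12)\geq\alpha+c\alpha\eta.
\end{align*}
Take $\rho=c\alpha\eta$ and $\delta=\eta/32$, so that $\delta m\leq\eta z_\alpha/8$. By \eqref{eq:up} and \eqref{eq:down}, we have $|\widehat z-z_\alpha|\leq\eta z_\alpha/4$ outside an event of probability at most $C\eps_n/(\alpha^2\eta^3)$. We may assume that the error term in \eqref{eq:levy} is less than $\rho$, as (i) is trivial otherwise. Then \eqref{eq:levy} gives $|\sqrt n\,t^*_\alpha-z_\alpha|\leq\eta z_\alpha/4$, and (i) follows.

(ii) and (iii). Take $\rho=(\eps_n/\eta)^{1/3}$ and $\delta=\eta/16$. We may assume that $\rho\leq1/12$. All the error terms in \eqref{eq:levy}--\eqref{eq:down} are then at most $C\rho$.

For the upper bounds let $z=z_{\alpha+\rho}$, so that $\delta m\leq\eta z/4$ by \eqref{eq:gauss}. By \eqref{eq:down}, outside an event of probability $C\rho$ we have $\widehat z>z-\delta m$, and therefore $(1+\eta)\widehat z\geq z+\delta m$. Now \eqref{eq:levy} yields
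\begin{align*}
\P\big(\phi(S)>(1+\eta)\widehat z\big)&\leq\P(\phi(G)>z)+C\rho\leq\alpha+C\rho,\\
\P\big(\phi(S)>\widehat z\big)&\leq\P(\phi(G)>z-2\delta m)+C\rho\leq\alpha+C\rho+\P(z-\eta m\leq\phi(G)\leq z).
\end{align*}
For the lower bounds we may assume that $\rho<\alpha$. Let $z=z_{\alpha-\rho}$. By \eqref{eq:up}, outside an event of probability $C\rho$ we have $\widehat z\leq z+\delta m$, and therefore $(1-\eta)\widehat z\leq z-\delta m$. By \eqref{eq:levy},
\begin{align*}
\P\big(\phi(S)>(1-\eta)\widehat z\big)&\geq\P(\phi(G)\geq z)-C\rho\geq\alpha-C\rho,\\
\P\big(\phi(S)>\widehat z\big)&\geq\P(\phi(G)\geq z+2\delta m)-C\rho\geq\alpha-C\rho-\P(z\leq\phi(G)\leq z+\eta m).
\end{align*}
This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Each coordinate has mean $0$, variance $1$ and third moment $3/2$, and (MA) follows from Hoeffding's lemma. The Cram\'er transform of a coordinate is $I(y)=y^2/2-y^3/4+O(y^4)$. Note that $K=e^{nx^2/2}$, $x\to0$ and $x\geq n^{-1/4}$.

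Let $y$ be the least possible value of $\Ybar_1$ that is at least $x(1+x/5)$. Then $y=x(1+x/5)+O(1/n)$, so $I(y)=x^2/2-x^3/20+O(x^4)$. The binomial bound $\P(\Ybar_1=y)\geq(n+1)^{-1}e^{-nI(y)}$ gives $K\,\P(\Ybar_1=y)\geq e^{cn^{1/4}}$ for large $n$. By independence of the coordinates,
\begin{equation}\label{eq:large}
\P\big(\|\Ybar\|_\infty\geq x(1+x/5)\big)\geq1-\exp\big(-e^{cn^{1/4}}\big)=1-o(x).
\end{equation}
On the other hand, $\E\|G\|_\infty\leq\sqrt{2\log(2K)}=\sqrt n\,x(1+o(x))$. This proves the first claim.

Next, $\YW=n^{-1}\sum_iW_i\bY^i-\Wbar\,\Ybar$. The variable $W_1\bY^1_1$ is bounded and symmetric, so its log-Laplace transform is $\lambda^2/2+O(\lambda^4)$. Chernoff's bound and a union bound give
\[
\P\Big(\Big\|\frac1n\sum_iW_i\bY^i\Big\|_\infty>x(1+x/20)\Big)\leq2e^{-nx^3/20+O(nx^4)}\to0.
\]
By Hoeffding's inequality, $|\Wbar|\,\|\Ybar\|_\infty=O_P(n^{-1/2}x)=o_P(x^2)$. Thus $\P(\|\YW\|_\infty>x(1+x/10))\to0$. By Markov's inequality, $\that_\alpha\leq x(1+x/10)$ with probability tending to one. Since $(1+x/20)(1+x/10)<1+x/5$ for small $x$, the second claim follows from \eqref{eq:large}.
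\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imposs}]
We use two priors with matching moments, as in \cite{LNS99}. Let $x_j=2/5+j/(5n)$ for $0\leq j\leq n$. By Lagrange interpolation, every polynomial $g$ of degree at most $n$ satisfies $g(1/5)=\sum_j\lambda_jg(x_j)$, where
\[
\sum_j|\lambda_j|\leq\sum_j\frac{(2/5)^n(5n)^n}{j!\,(n-j)!}=\frac{(4n)^n}{n!}\leq(4e)^n.
\]
The measures $\sum_j\lambda_j^+\delta_{x_j}$ and $\delta_{1/5}+\sum_j\lambda_j^-\delta_{x_j}$ thus have the same moments of orders $0,\dots,n$. Dividing them by their common mass gives probability measures $\pi_0$ and $\pi_1$. The first is carried by $[2/5,3/5]$, and $\pi_1(\{1/5\})\geq(4e)^{-n}$.

Draw $\mu_1,\dots,\mu_K$ independently from $\pi_0$, or independently from $\pi_1$, and then draw $\bY$. The law of $\bY$ involves only the first $n$ moments of the prior, so it is the same in both cases.

Under $\pi_1$, each coordinate has, independently and with probability at least $(20e)^{-n}$, both $\mu_k=1/5$ and $\Ybar_k=1$. Hence $\phi(\Ybar-\mu)\geq0.8$, except with probability at most $\exp(-K(20e)^{-n})\leq\exp(-1.8^n)\leq e^{-n}$. The assumption on $t(\bY)$ then gives
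\[
\P(t(\bY)\geq0.8)\geq1-\alpha'-e^{-n}.
\]
The same inequality holds under $\pi_0$, and therefore for some fixed $\mu\in[2/5,3/5]^K$. For this $\mu$ we always have $\|\Ybar-\mu\|_\infty\leq0.6$. So $1.2\,t^*_\alpha\leq1.2\times0.66<0.8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cotype}]
Under (a), the restrictions of $\phi$ to finite-dimensional subspaces have bounded index. Then (b) follows from Theorem~\ref{th:boot}(i).

Under (b), there is a sequence $\eta_n\to0$ in $(0,1)$ such that $\sup_{\mathcal P}\P(|\that_\alpha-t^*_\alpha|>\eta_nt^*_\alpha)\to0$. The thresholds $t_n(\bY)=\that_\alpha/(1-\eta_n)$ satisfy (c).

Suppose that (a) fails. By the Maurey--Pisier theorem \cite{MP76}, for every $K$ there is a linear map $T:\R^K\to E$ with $\|x\|_\infty\leq\phi(Tx)\leq1.1\|x\|_\infty$. The images under $T$ of the laws in $\mathcal B_K$ belong to $\mathcal P$. Take $K=100^n$. By Proposition~\ref{prop:imposs}, any thresholds with the first property in (c) satisfy
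\[
\liminf_{n\to\infty}\,\sup_{\mathcal P}\P\big(t_n(\bY)>1.2\,t^*_\alpha\big)\geq1-\alpha.
\]
Hence (c) fails.
\end{proof}

\end{document}
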